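# Critical Casimir Interaction of Patchy Spheres beyond the Derjaguin Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two spherical colloids, each with a circular patch of opposite adsorption preference, in a near-critical binary mixture in three dimensions. Their interaction has so far been calculated only within the Derjaguin approximation, which we replace by controlled results. The potential is shown to be analytic in positions and orientations at every temperature. In the mixed phase, if the gap and the radius are large compared with the correlation length, we obtain it explicitly, with an error bound, for every ratio of gap to radius, every patch size, and every orientation. Forces, torques, and a finite bending stiffness follow in closed form. At the critical point we derive the exact dependence on distance and orientation for small patches, and the large-distance law for arbitrary patches.

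**Keywords:** critical Casimir interaction, patchy colloids, correlation inequalities, conformal invariance

## I. Introduction

Colloids with chemically patterned surfaces form directional bonds and assemble into chains and networks. In a binary solvent near its demixing point such bonds can be supplied by the critical Casimir force [2,3], whose range is the correlation length $\xi$ and can therefore be set by temperature. The force is universal, so that it can be studied in the Ising model. Which structures form depends on how the pair potential varies with orientation.

For homogeneous spheres, conformal invariance gives exact results at the critical point [4]. Patterned particles are less well understood. Janus spheres were treated in Ref. [5]. Farahmand Bafi, Nowakowski, and Dietrich [1] extended this to circular patches of any size and to all forces and torques. Both works use the Derjaguin approximation, whose error for patterned spheres is not known. It produces cusps, which Ref. [1] expects to be spurious, and which prevent a calculation of the bending stiffness measured in Ref. [6]. Later simulations have described the angular dependence by switching functions in a model calibrated against experiment [7]. Exact asymptotic results for Janus particles exist in two dimensions [8]. We know of none in three.

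Here we derive such results, and we show that the Derjaguin approximation fails in three ways:

- All its singularities are spurious.
- Far above $T_c$, at any fixed ratio of gap to radius, it misses the orientation dependence at leading order. It can even give the wrong stability of a bond.
- At $T_c$ a small patch contributes in proportion to the cube of its radius, not to its area.

Several ingredients come from earlier work. One-particle exchange was applied to homogeneous films in Ref. [9]. Sums of Yukawa surface elements have been considered as models for charged Janus spheres [10]. Reflection positivity was applied to Casimir forces in Ref. [11], and its link to analyticity is familiar from Euclidean field theory [12]. Operator expansions for small particles and near boundaries were developed in Refs. [4,8,13]. Our error bound relies on the inequalities of Ding, Song, and Sun [14].

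Sections II and III define the system and recall the Derjaguin approximation. Section IV presents our assumptions and a screening estimate, and Sec. V discusses their status. The results are given in Sec. VI and summarized in Sec. VII. Three appendices contain the derivations.

## II. Patchy particles

Two spheres of radius $R$ are separated by a gap $D$, so that their centers are a distance $r=2R+D$ apart. Each carries a circular patch of opening angle $\theta_p$. The pattern $s_i$ on the surface $S_i$ equals $-1$ on the patch and $+1$ elsewhere. The solvent is at its critical composition, $T>T_c$ denotes the mixed phase, and energies are in units of $k_BT_c$.

Let $\psi_i$ be the angle between the patch axis of particle $i$ and the direction toward the other particle. Let $\gamma$ be the angle between the projections of the two axes onto the plane normal to the line of centers. In the notation of Ref. [1], $\psi_1=90^\circ+\beta_1$, $\psi_2=90^\circ-\beta_2$, and $\gamma=\gamma_1$. Mirror-symmetric configurations have $\psi_1=\psi_2$ and $\gamma=0$.

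In the Ising model, a *body* $X$ is a region in which the spins are frozen to prescribed values. If $P(X)$ is the bulk probability of these values, the potential $U$ of two bodies is given by

$$Z(X,Y)=e^{-U(X,Y)}=\frac{P(X\cup Y)}{P(X)P(Y)}. \tag{1}$$

We write $U_W$ if all probabilities are conditioned on a third body $W$. The definition implies

$$U_W(X\cup X',Y)=U_W(X,Y)+U_{W\cup X}(X',Y). \tag{2}$$

## III. Critical Casimir force

### A. Slab geometry

The pressure between walls a distance $\ell$ apart is $\vartheta(\ell/\xi)/\ell^3$, where $\xi$ governs the exponential decay of bulk correlations. For same and opposite preferences of the walls, and $T>T_c$, one has [9]

$$\vartheta_{\rm sm}(\omega)\simeq-\vartheta_{\rm op}(\omega)\simeq-A\,\omega^3e^{-\omega},\qquad\omega\to\infty. \tag{3}$$

The amplitude is universal. The Monte Carlo fit for $\vartheta_{\rm sm}$ quoted in Ref. [1] gives $A\approx1.5$.

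### B. Derjaguin approximation

For spheres, $U$ depends on $\Delta=D/R$, on $\Theta=D/\xi$, and on the angles. The Derjaguin approximation projects both patterns onto the plane normal to the line of centers, with coordinate $\mathbf u$, and integrates the slab potential over this plane. For $D,R\gg\xi$, Eq. (3) gives

$$U_{\rm DA}\simeq-\pi A\frac R\xi e^{-\Theta}\,\langle s_1(\mathbf u)s_2(\mathbf u)\rangle, \tag{4}$$

where $\mathbf u$ is Gaussian with variance $R\xi/2$ per component.

## IV. Method of calculation

### A. Assumptions

**(A1)** The scaling limits of $Z$ and of the order parameter profiles exist. They are Euclidean invariant and continuous in the positions of the bodies. They then inherit reflection positivity and the FKG and Griffiths inequalities from the lattice [15].

**(A2)** For $T>T_c$, in units with $\xi=1$, the transfer operator $e^{-Hy}$ has a unique ground state and one branch of spinless one-particle states. These have energy $\sqrt{1+p^2}$, are odd under the spin flip, and couple to the order parameter. All other even states have energy at least 2, and all other odd states at least 3.

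**(A3)** At $T_c$, $Z$ is invariant under Möbius transformations, and spheres and patches have operator expansions. The lowest bulk primaries are the order parameter and the energy density, with dimensions $x_\phi\approx0.518$ and $x_e\approx1.413$. All others have dimension at least 3. The lowest nontrivial operator on a $+$ wall is the displacement operator, of dimension 3.

### B. Screening in the presence of other bodies

Let $T>T_c$ and $\xi=1$. Let $a$ and $b$ be bodies inside unit cubes a distance $d\ge4$ apart. We show that for *every* background body $W$,

$$|U_W(a,b)|\le Ce^{-d}. \tag{5}$$

Let $p(x,y)$ be the joint law, given $W$, of the spins in the two regions. Marginals of a ferromagnet are log-supermodular [16]. Therefore

$$m(x,y)=\ln\frac{p(x,y)\,p(-,-)}{p(x,-)\,p(-,y)}$$

increases in both arguments and lies between $0$ and $m(+,+)\equiv4J_W$. Since $p$ is the product of $e^m$, a function of $x$, and a function of $y$, we obtain $|U_W(a,b)|\le8J_W$.

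Now tie the spins of each region into a single spin. Then $J_W$ is the effective coupling of these two spins. If we add fields that cancel their effective fields, their covariance is $\tanh J_W$. According to Ref. [14], in a finite Ising ferromagnet with arbitrary, possibly infinite, fields, the covariance of two spins is at most their correlation at zero field. Hence $J_W\le J_\emptyset$.

By the Griffiths inequality, $J_\emptyset$ grows if the regions are enlarged to unit balls. For homogeneous balls, $2J_\emptyset=U(+,-)-U(+,+)$, which is $O(e^{-d})$ because of the gap in (A2). This establishes Eq. (5), with a constant that stays finite in the scaling limit.

Next, let $\phi_W(\mathbf x)$ be the mean order parameter in the presence of $W$, averaged with a smooth, nonnegative, radial weight of radius $1/2$. Reference [14] also shows that switching a set of spins from $-$ to $+$ changes the mean of another spin most when all other fields vanish. Combined with FKG, this bounds the effect of adding $b$ by twice the profile of $b$ alone, frozen to $+$. Thus

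$$|\phi_{W\cup b}(\mathbf x)-\phi_W(\mathbf x)|\le Ce^{-d},\qquad d={\rm dist}(\mathbf x,b)\ge1. \tag{6}$$

Because of the averaging, the same bound holds for derivatives. For larger bodies, the bounds (5) and (6) are summed over unit cubes, using Eq. (2).

## V. Validity of the approach

Assumptions (A1)–(A3) are the standard description of the three-dimensional Ising universality class [4,9,17,18]. They have not been proved for the lattice model, and our results are exact in the sense that they follow from them. We use no mean field theory, no Gaussian model, and no assumption of additivity. As in Ref. [1], the rims of the patches are sharp and corrections to scaling are left out. We determine the order of the error terms but not their constants.

## VI. Results

### A. Absence of singularities

Let two bounded bodies of any shapes and patterns be strictly separated by a plane. Then, at any temperature, **$U$ is a real-analytic function of their relative position and orientation** (Appendix A). Below $T_c$ the bulk is taken to be in a pure phase. Only (A1) is needed. Thus none of the four types of singularity classified in Ref. [1] occurs in the true potential, forces, or torques.

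### B. Potential in the mixed phase

Our main result, derived in Appendix B, holds for $T>T_c$ and sufficiently large $R/\xi$ and $\Theta$. For any fixed $\kappa<1$,

$$U=-\frac{A}{2\pi\xi^3}\oint_{S_1}\!\oint_{S_2}s_1s_2\,\frac{e^{-|\mathbf x_1-\mathbf x_2|/\xi}}{|\mathbf x_1-\mathbf x_2|}\,dS_1dS_2+U_0\,O\!\left(\sqrt{\xi/R}+e^{-\kappa\Theta}\right), \tag{7}$$

where

$$U_0=\frac{2\pi AR^2}{\xi\,r}\,e^{-\Theta} \tag{8}$$

is the strength of the homogeneous bond. **The error is uniform in $\Delta$, in the patch size, and in the orientations.** There is no adjustable parameter.

The integral is dominated by points near the line of centers, where

$$|\mathbf x_1-\mathbf x_2|\simeq D+\frac{u_1^2+u_2^2}{2R}+\frac{|\mathbf u_1-\mathbf u_2|^2}{2D}.$$

In the dominant region $u_i^2\lesssim R\xi$ and $|\mathbf u_1-\mathbf u_2|^2\lesssim\xi\min(D,R)$, so that the omitted terms are $O(\xi^2/R+\xi^2/D)$. Laplace's method gives

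$$U=-U_0\left[Q+O\!\left(\sqrt{\xi/R}+1/\Theta\right)\right],\qquad Q=\langle s_1(\mathbf u_1)\,s_2(\mathbf u_2)\rangle. \tag{9}$$

Here $\mathbf u_1$ and $\mathbf u_2$ are jointly Gaussian. Inverting the quadratic form gives, for each Cartesian component, the variance $\sigma^2$ and the correlation coefficient $\varrho$:

$$\sigma^2=R\xi\,\frac{1+\Delta}{2+\Delta},\qquad\varrho=\frac1{1+\Delta}. \tag{10}$$

The scaling function of Ref. [1] is therefore $\Delta\cdot U\simeq-2\pi A\,\Theta e^{-\Theta}Q/(2+\Delta)$. The Derjaguin result (4) amounts to setting $\Delta=0$ in the factor $2+\Delta$, in $\sigma$, and in $\varrho$. In particular, it forces $\mathbf u_1=\mathbf u_2$, which is the origin of its cusps.

### C. Forces and torques

At fixed $\Delta$, Eq. (9) may be differentiated with respect to $D/\xi$, $R\psi_i/\sigma$, and $\gamma$. The error remains $O(U_0\Theta^{-1/2})$ (Appendix B.5).

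For fixed $0<\theta_p<\pi$, the rims are straight on the scale $\sigma$, up to corrections $O(\sigma/R)$. Put

$$h_i=R(\theta_p-\psi_i)/\sigma,\qquad\tilde\varrho=\varrho\cos\gamma.$$

Let $\Phi$ and $\Phi_2$ be the standard normal distribution functions of one and two variables, with densities $n$ and $n_2$. The projected patches are half-planes, so for all orientations

$$Q=1-2\Phi(h_1)-2\Phi(h_2)+4\Phi_2(h_1,h_2;\tilde\varrho). \tag{11}$$

To leading order the radial force is $U/\xi$. Using $\partial\Phi_2/\partial\tilde\varrho=n_2$, the torques are

$$-\frac{\partial U}{\partial\psi_1}=-\frac{2U_0R}{\sigma}\,n(h_1)\,{\rm erf}\frac{h_2-\tilde\varrho h_1}{\sqrt{2(1-\tilde\varrho^2)}},\qquad-\frac{\partial U}{\partial\gamma}=-4U_0\,\varrho\sin\gamma\;n_2(h_1,h_2;\tilde\varrho), \tag{12}$$

and similarly for $\psi_2$. The lateral force follows from the balance of torques [1]. The jump of the Derjaguin torque at a mirror configuration is replaced by an error function of angular width $R^{-1}\sqrt{\xi D/(1+\Delta)}$.

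If both rims cross the line of centers, as for Janus spheres with $\psi_i=90^\circ$, then $h_i=0$. Sheppard's formula $\Phi_2(0,0;\tilde\varrho)=1/4+(\arcsin\tilde\varrho)/2\pi$ yields

$$U\simeq-\frac{2U_0}{\pi}\arcsin\frac{\cos\gamma}{1+\Delta},\qquad\left.\frac{\partial^2U}{\partial\gamma^2}\right|_{\gamma=0}\simeq\frac{2U_0}{\pi\sqrt{\Delta(2+\Delta)}}. \tag{13}$$

For $\Delta\to0$ this reduces to the potential linear in $|\gamma|$ found in Ref. [1]. There, every mirror configuration binds as strongly as homogeneous spheres. According to Eq. (13), the ratio of the two binding energies is instead $0.46$ for $\Delta=0.5$, $0.73$ for $\Delta=0.1$, and $0.91$ for $\Delta=0.01$. The error of the Derjaguin approximation vanishes only as $\sqrt\Delta$.

Equation (7) resolves this effect even for strong bonds. Its error is small compared with $U_0\sqrt\Delta$ if $\Theta>(\tfrac12+\epsilon)\ln(R/\xi)$, whereas $U_0\gg1$ for $\Theta<(1-\epsilon)\ln(R/\xi)$.

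### D. Bending stiffness

Let the patches face each other, with $\alpha=R\theta_p/\sigma$ of order one, and tilt particle 1 by an angle $\lambda$. In units of $\sigma$, this shifts a disk of radius $\alpha$ by a vector $\mathbf b$ of length $R\lambda/\sigma$.

Let $H(u)$ be the conditional mean of $-s_2$, given $|\mathbf u_1|=u$. Gauss's theorem gives, at $\mathbf b=0$,

$$\nabla_b^2Q=2\int_{u<\alpha}\nabla^2\!\left[\frac{e^{-u^2/2}}{2\pi}H(u)\right]d^2u=2\alpha e^{-\alpha^2/2}\,[H'(\alpha)-\alpha H(\alpha)].$$

With $\tau^2=1-\varrho^2$, one has $H(u)=1-2M(\varrho u/\tau,\alpha/\tau)$. Here $M$ is the Marcum function,

$$M(a,b)=e^{-(a^2+b^2)/2}\sum_{k\ge0}(a/b)^kI_k(ab),\qquad\partial_aM=b\,e^{-(a^2+b^2)/2}I_1(ab),$$

and $I_k$ are modified Bessel functions. Since $\partial_b^2Q=\frac12\nabla_b^2Q$, the bending stiffness is

$$\frac{\partial^2U}{\partial\lambda^2}\simeq\frac{U_0R^2}{\sigma^2}\,\alpha^2e^{-\alpha^2/2}\left\{1+2e^{-\alpha^2(1+\varrho^2)/2\tau^2}\left[\frac{\varrho}{\tau^2}I_1(x)-\sum_{k\ge0}\varrho^kI_k(x)\right]\right\}, \tag{14}$$

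with $x=\varrho\alpha^2/\tau^2$.

The potential is thus parabolic in $\lambda$, as observed in Ref. [6]. We attempt no quantitative comparison, because those particles are not spheres.

The braces in Eq. (14) tend to $+1$ for large $\alpha$ and to $-1$ for small $\alpha$. Hence **facing patches are unstable against tilting if they are too small**, because each then interacts mainly with the background of the other particle. For $\Delta\gg1$ the threshold is $\theta_p^2=2\ln2\,\xi/R$. In the Derjaguin approximation this configuration is always a minimum.

### E. Interaction at the critical point

Define $L$ by $\mathsf c=\cosh(L/2)=1+\Delta/2$, and let $\mathsf s=\sinh(L/2)$. At $T_c$ the five parameters $\Delta,\theta_p,\psi_1,\psi_2,\gamma$ enter $U$ only through four invariants: $L$ and the angles $\eta_1,\eta_2,\chi$ given by (Appendix C)

$$\cot\eta_i=\frac{\mathsf c\cos\theta_p-\cos\psi_i}{\mathsf s\sin\theta_p}, \tag{15}$$

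$$\cos\chi=\frac{\sin\eta_1\sin\eta_2}{\mathsf s^2\sin^2\theta_p}\left[(\mathsf c\cos\psi_1-\cos\theta_p)(\mathsf c\cos\psi_2-\cos\theta_p)+\mathsf s^2\sin\psi_1\sin\psi_2\cos\gamma\right]. \tag{16}$$

*Small patches.* Let $U_h(\Delta)$ be the potential of homogeneous spheres. For any fixed $\Delta$ and all orientations,

$$U=U_h(\Delta)+\frac{v\,\theta_p^3}{8\pi}\,\Delta^2(4+\Delta)^2\,U_h'(\Delta)\sum_{i=1}^2\frac1{(2+\Delta-2\cos\psi_i)^3}+o(\theta_p^3), \tag{17}$$

where $v>0$ is a single universal number. The torques are therefore fixed, at all distances, by $v$ and the homogeneous force. The Derjaguin approximation gives $\theta_p^2$ instead of $\theta_p^3$. It also assigns no effect to a patch on the far side, whereas the exact front-to-back ratio is $(1+4/\Delta)^3$.

*Large distances.* Near a planar wall with one straight chemical step, the order parameter and the energy density are $f(\eta)/(2z)^{x_\phi}$ and $g(\eta)/(2z)^{x_e}$. Here $z$ is the height, $\eta$ is the polar angle around the step measured from the $+$ side, and both operators have unit two-point amplitude. With $f_i=f(\eta_i)$ and $g_i=g(\eta_i)$,

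$$Z=1+f_1f_2e^{-x_\phi L}+g_1g_2e^{-x_eL}+\frac2{x_\phi}f_1'f_2'\sin\eta_1\sin\eta_2\cos\chi\;e^{-(x_\phi+1)L}+O(e^{-(x_e+1)L}). \tag{18}$$

For $r\gg R$ one has $e^{-L}\simeq(R/r)^2$ and $\eta_i\simeq\theta_p+2(R/r)\sin\theta_p\cos\psi_i$. The function $f$ vanishes only at $90^\circ$. For $\theta_p\ne90^\circ$ the particles therefore attract in every orientation, with $U\simeq-f(\theta_p)^2(R/r)^{2x_\phi}$. The leading anisotropic term is

$$-2f(\theta_p)f'(\theta_p)\sin\theta_p\,(\cos\psi_1+\cos\psi_2)\,(R/r)^{2x_\phi+1}.$$

For Janus spheres both terms vanish, and Eq. (18) gives

$$U\simeq-g(90^\circ)^2\Big(\frac Rr\Big)^{2x_e}-\frac{2f'(90^\circ)^2}{x_\phi}\Big(\frac Rr\Big)^{2x_\phi+2}\big[(2x_\phi+1)\cos\psi_1\cos\psi_2+\sin\psi_1\sin\psi_2\cos\gamma\big]. \tag{19}$$

This is the three-dimensional counterpart of the expansions in Ref. [8].

## VII. Conclusions

We have shown that the critical Casimir potential of patchy spheres is analytic at all temperatures. In the mixed phase with $D,R\gg\xi$, it is given by Eq. (7) for all values of $D/R$, patch sizes, and orientations. The resulting expressions (11)–(14) are smooth and explicit, so they can be used directly in simulations of self-assembly. At $T_c$, Eqs. (17)–(19) provide exact limiting laws.

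We have not determined the full scaling function. For $\Theta$ of order one, for $T<T_c$, and for large patches at short distance at $T_c$, the approximation of Ref. [1] remains the available estimate. If both rims are far from the line of centers, the torques are smaller than our error term. Finally, $v$, $f$, and $g$ have not been evaluated. All three can be obtained from the profiles near a single planar chemical step.

## Appendix A: Analyticity

Let a plane with reflection $\mathsf r$ strictly separate the bodies $W_1$ and $W_2$. Let $\mathsf R_t$ be the rotation by the angle $t$ about a line in this plane. For $X,Y\in\{W_1,\mathsf rW_2\}$, define the matrix $\mathcal M_{XY}(t)=Z(\mathsf rX,\mathsf R_tY)$.

Since $\mathsf r\mathsf R_t=\mathsf R_{-t}\mathsf r$, this matrix is symmetric, and

$$Z(\mathsf r\mathsf R_tX,\mathsf R_{t'}Y)=\mathcal M_{XY}(t+t')$$

for $|t|,|t'|<t_0$, where $t_0$ is small enough that the rotated bodies stay on their side. Let $h_\pm(t)$ be the quadratic form of $\mathcal M(t)$ on the vectors $(1,\pm1)$. By reflection positivity, the kernels $h_\pm(t+t')$ are positive semidefinite.

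Widder's theorem [19] states that a continuous function with this property is the two-sided Laplace transform of a positive measure. Thus $h_\pm$ are holomorphic for $|{\rm Re}\,t|<2t_0$, and $|h_\pm(t)|\le h_\pm({\rm Re}\,t)$. Consequently $Z(W_2,\mathsf R_tW_1)=(h_+-h_-)/4$ is holomorphic in this strip. It is bounded there by values of $Z$ for mirror pairs.

Small displacements of a separating plane still separate the bodies. We can therefore choose admissible lines in three independent directions, together with parallel displaced copies. The difference of the generators for two parallel lines is a translation normal to their common plane. Hence six admissible lines can be chosen whose generators span all rigid motions.

The angles in the product $\mathsf R^{(1)}_{t_1}\cdots\mathsf R^{(6)}_{t_6}$ are then analytic local coordinates. Varying one of them is a rotation about a slightly moved, still admissible line. So $Z$ extends holomorphically in each coordinate, to a fixed complex neighborhood and with a common bound. By the Bernstein–Siciak theorem [20], such a function is jointly holomorphic, with the same bound, in a neighborhood that depends only on the given ones. Since $Z>0$ at real points, $U=-\ln Z$ is analytic.

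## Appendix B: Derivation of Eq. (7)

We set $\xi=1$ and $G(\mathbf x)=e^{-|\mathbf x|}/4\pi|\mathbf x|$. The order parameter is normalized so that the one-particle part of its two-point function is $G$. The constants $C,c>0$ are independent of $R$, $D$, and the patches. The number $\epsilon>0$ is arbitrarily small and may change from line to line.

### 1. Bodies of limited size

Let $X$ lie in $y\le0$ and have diameter at most $N$, with $N\ge2$. By Eq. (5), its potential with its mirror image in the plane $y=y_0$ is $O(N^6e^{-2y_0})$. This is bounded for $y_0=3\ln N$. The corresponding $Z$ is the squared norm of the state $e^{-Hy_0}|X\rangle$. If $\Pi_E$ projects onto energies of at least $E$, it follows that

$$\|\Pi_E\,e^{-Hy}|X\rangle\|\le CN^{3E}e^{-Ey},\qquad y\ge y_0. \tag{B1}$$

By (A2), the profile $\phi_X$ consists of a one-particle part, annihilated by $1-\nabla^2$, and a remainder from energies of at least 3. By the Schwarz inequality these are $O(N^3e^{-y})$ and $O(N^9e^{-3y})$, respectively. The bounds hold pointwise and in the $L^2$ norm over a plane, and also for derivatives.

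For a second such body $Y$ in $y\ge D$, Eq. (B1) gives $Z=1+I_1+O(N^{12}e^{-2D})$, with

$$I_1=\int\frac{d^2p}{(2\pi)^2\,2\omega}\,\overline{F_Y}F_X\,e^{-\omega D},\qquad\omega=\sqrt{1+p^2}.$$

Here $F_X(\mathbf p)$ is the one-particle amplitude of $X$. The one-particle part of $\phi_X$ is the same integral with the integrand $F_Xe^{i\mathbf p\cdot\mathbf u-\omega y}$. By Parseval's identity, $I_1$ equals the flux

$$I(X,Y)=\int_{y=D/2}(\phi_X\partial_y\phi_Y-\phi_Y\partial_y\phi_X)\,d^2u \tag{B2}$$

evaluated with the one-particle parts. Using the full profiles in Eq. (B2) changes it by $O(N^{12}e^{-2D})$. Thus, if $N\le KD$ with $K$ fixed,

$$\mathcal E(X,Y)\equiv U(X,Y)+I(X,Y)=O(e^{-(2-\epsilon)D}). \tag{B3}$$

### 2. Spheres of arbitrary size

Cut the first sphere $W_1$ into pieces $a_1,a_2,\dots$ by unit cubes, and let $X_k=a_1\cup\dots\cup a_k$. Then

$$\mathcal E(W_1,W_2)=\sum_ke_k,\qquad e_k=\mathcal E(X_k,W_2)-\mathcal E(X_{k-1},W_2).$$

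The part of $e_k$ due to $U$ is $U_{X_{k-1}}(a_k,W_2)$. The part due to $I$ is the flux (B2) with $\phi_X$ replaced by $\phi_{X_k}-\phi_{X_{k-1}}$, which by Eq. (6) decays exponentially away from $a_k$. We need two facts.

(i) If $d_k={\rm dist}(a_k,W_2)$, then $|e_k|\le Ce^{-cd_k}$. This follows directly from Eqs. (5) and (6).

(ii) Deleting all parts of $X_{k-1}$ and $W_2$ farther than $N$ from $a_k$ changes $e_k$ by $O(e^{-cN})$. For the flux, split the integral at distance $N/2$ from $a_k$ and apply Eq. (6). For the potential, the far part of $W_2$ is removed by Eqs. (2) and (5). The far part $X''$ of $X_{k-1}=X'\cup X''$ is removed by Eq. (5) and the following consequence of Eq. (2):

$$U_{X'\cup X''}(a,Y)-U_{X'}(a,Y)=U_{X'\cup Y}(a,X'')-U_{X'}(a,X'').$$

Take $N=KD$ with $K$ large. Then (ii) and Eq. (B3) give $e_k=O(e^{-(2-\epsilon)D})$. We use this for $d_k\le KD$, and (i) otherwise. The pieces with $d_k\le d$ lie in a cap of depth $O(d)$, so their number is $O(Rd^2)$. Hence

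$$U=-I(W_1,W_2)+O(Re^{-(2-\epsilon)D}). \tag{B4}$$

Since $U_0\ge cRe^{-D}/D$, this error is $U_0\,O(e^{-\kappa D})$.

### 3. Profile of one sphere

Let $\mathbf x$ be at height $z\ge1$ above the sphere. By Eq. (6), we may delete the parts of the sphere farther than $Kz$ from $\mathbf x$. Applying Appendix B.1 with the tangent plane then gives

$$(1-\nabla^2)\phi=O(e^{-(3-\epsilon)z}). \tag{B5}$$

For a homogeneous $+$ sphere this is an ordinary differential equation. Its bounded solution is

$$\phi_+=q_R\oint G\,dS+w(z),\qquad\oint G\,dS=R\sinh R\,\frac{e^{-(R+z)}}{R+z},$$

where $w$ and its derivatives are $O(e^{-(3-\epsilon)z})$. For a planar wall, likewise, $\phi_{\rm pl}=\frac q2e^{-z}+O(e^{-(3-\epsilon)z})$. The argument of Appendix B.2, applied to two walls, gives the potential $\mp\frac12q^2e^{-D}$ per area. Comparison with Eq. (3) shows that $q^2=2A$.

The sphere lies inside its tangent half-space. Within a distance $N$ of $\mathbf x$, it contains that half-space lowered by $N^2/R$. By FKG and Eq. (6),

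$$\phi_{\rm pl}(z+N^2/R)-Ce^{-cN}\le\phi_+(z)\le\phi_{\rm pl}(z).$$

Choosing $z=\ln R$ and $N=K\ln R$ gives

$$q_R=q+O(R^{-1}\ln^2R). \tag{B6}$$

Now consider a patchy sphere, with its pattern continued radially. Let $t$ be the distance along the surface from the foot point of $\mathbf x$ to the rim. Let $\tilde s$ be a smooth version of $s$ that equals $s$ for $t>1$. Let $\zeta(z)$ rise smoothly from 0 at $z=1$ to 1 at $z=2$. Define

$$k=(1-\nabla^2)\left[\zeta\left(\phi-q_R\oint sG\,dS-\tilde s\,w\right)\right].$$

Equation (B5) gives $k=O(e^{-(3-\epsilon)z})$. The bracket vanishes for a homogeneous sphere of either sign, so Eq. (6) and the decay of $G$ give $k=O(e^{-ct})$. A weighted geometric mean of the two bounds yields

$$|k|\le Ce^{-(3-\epsilon)z-ct}, \tag{B7}$$

where $c$ now depends on $\epsilon$. Inverting $1-\nabla^2$, we obtain for $z\ge2$

$$\phi=G*(q_Rs\,\delta_S+k)+\tilde s\,w,$$

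where $\delta_S$ is the surface delta function. The nonlinear response of the fluid is thus equivalent to a surface source $q_Rs$ plus a source confined near the rim.

### 4. Evaluation of the flux

Let $\rho_i=q_Rs_i\delta_{S_i}+k_i^<$, where $k_i^<$ is $k_i$ restricted to $z<D/2-1$. The discarded part of $k_i$ is $O(e^{-D}e^{-(1-\epsilon)z})$. Convolution with $G$ or $\nabla G$ preserves this bound, because $z$ is a 1-Lipschitz function of position. On the midplane, $\tilde sw$ obeys the same bound, and $\phi=O(e^{-(1-\epsilon)z})$.

The area element of the midplane is $2\pi(R+z)\,dz$. Replacing both profiles by $G*\rho_i$ therefore changes $I$ by $O(Re^{-(2-\epsilon)D})$. The two sources lie on opposite sides of the midplane, so Green's identity gives

$$U=-\iint\rho_1\,G\,\rho_2+O(Re^{-(2-\epsilon)D}). \tag{B8}$$

It remains to bound the rim sources. By Eq. (B7), $|\rho_2|$ has a radial majorant, which gives $G*|\rho_2|\le C(R/r)e^{-z_2}$ at heights $z_2\ge D/2$ above sphere 2. A point at height $z_1$ above sphere 1, at polar angle $\theta$ from the line of centers, satisfies

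$$z_2\ge D+R(1-\cos\theta)-z_1.$$

The integral over $z_1$ converges, and we find

$$\left|\iint k_1^<\,G\,\rho_2\right|\le C\,\frac Rr\,e^{-D}\oint e^{-ct-R(1-\cos\theta)}\,dS\le C\,\frac{U_0}{\sqrt R}.$$

The last step holds because the weight $e^{-R(1-\cos\theta)}$ is a Gaussian of width $\sqrt R$, and a circle has length at most $2\pi N$ inside any ball of radius $N$. The term with $k_2^<$ is bounded in the same way. Together with Eq. (B6), this establishes Eq. (7).

### 5. Derivatives

Fix $\Delta$, and let the sources $\rho_i$ move rigidly with the particles. Derivatives of the integral in Eq. (B8) then act only on $G$. Each derivative with respect to $D$, $R\psi_i/\sigma$, or $\gamma$ produces a factor bounded by a polynomial in $u_i/\sigma$ and the heights. The exponential weights absorb these factors. The estimates for the rim sources and for Laplace's method are therefore unchanged.

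Let $\mathcal R$ be the remainder in Eq. (B8), and measure displacements in units of $R$. By Appendix A, all derivatives of $U$ are bounded as $\Theta\to\infty$, because $Z\to1$ for the pair itself and for the relevant mirror pairs. The same then holds for $\mathcal R$. On a neighborhood of size $h$, Taylor's formula gives the interpolation inequality

$$|\partial^j\mathcal R|\le C\left(h^{-j}\sup|\mathcal R|+h^{n-j}\sup|\partial^n\mathcal R|\right).$$

With $h=e^{-\epsilon D}$ and $n$ large, every derivative of $\mathcal R$ is $O(e^{-(2-\epsilon)D})$, and hence negligible.

## Appendix C: The critical point

### 1. Invariants

Introduce bispherical coordinates $(\mu,\vartheta,\varphi)$ in which the spheres are $\mu=\pm L/2$ and $\vartheta=0$ is the axis within the gap. The fluid region is conformally equivalent to a cylinder of length $L$ over the unit sphere. On either particle, the polar angle $\theta$ from the direction of the partner obeys

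$$\cos\theta=\frac{1+\mathsf c\cos\vartheta}{\mathsf c+\cos\vartheta},\qquad\sin\theta=\frac{\mathsf s\sin\vartheta}{\mathsf c+\cos\vartheta}.$$

If $\varphi_i$ is the azimuth of the patch axis, the condition for lying on patch $i$ becomes

$$(\mathsf c\cos\psi_i-\cos\theta_p)\cos\vartheta+\mathsf s\sin\psi_i\sin\vartheta\cos(\varphi-\varphi_i)\ge\mathsf c\cos\theta_p-\cos\psi_i.$$

This has the form $\mathbf N_i\cdot\mathbf n\ge T_i$, where $\mathbf n$ is the unit vector with angles $(\vartheta,\varphi)$ and $N_i^2-T_i^2=\mathsf s^2\sin^2\theta_p$. It describes a cap of opening angle $\eta_i$, as given in Eq. (15). The angle between $\mathbf N_1$ and $\mathbf N_2$ is $\chi$, as given in Eq. (16). By rotational symmetry of the cylinder, $Z$ depends on nothing else.

### 2. Small patches

Normalize the displacement operator $\mathcal D$ such that retracting a wall by an infinitesimal $\delta(\mathbf n)$ inserts $1+\int\delta\,\mathcal D$. A uniform retraction increases $L$. For homogeneous spheres, therefore,

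$$\langle\mathcal D\rangle=-\frac1{4\pi}\frac{dU_h}{dL},$$

measured relative to its value for an isolated sphere.

By (A3), a cap of small angle $\eta$, normalized by its weight on an isolated sphere, acts as $1+v\eta^3\mathcal D$ plus operators of higher dimension. It is thus equivalent to a dent of volume $v\eta^3$, and

$$U=U_h+\frac v{4\pi}\frac{dU_h}{dL}\,(\eta_1^3+\eta_2^3)+o(\eta^3). \tag{C1}$$

Inserting $\eta_i\simeq\mathsf s\,\theta_p/(\mathsf c-\cos\psi_i)$, $d\Delta/dL=\mathsf s$, and $\mathsf s^2=\Delta(4+\Delta)/4$ gives Eq. (17).

To see that $v>0$, compare the patch with an actual dent in the $+$ wall whose mouth lies within the patch. Freezing the spins in the dent and on the patch to $-$ reproduces the patch. By FKG, the patch therefore lowers the distant order parameter at least as much as the dent does. Both reductions are proportional to the coefficient of $\mathcal D$. For a shallow smooth dent this coefficient is, to leading order, its volume, which is positive.

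### 3. Large distances

On the cylinder, $Z$ is a sum over bulk states of dimension $x$, weighted by $e^{-xL}$. The overlap of a boundary with a scalar primary is the mean of that operator at the center of a unit ball with this boundary. Mapping the ball onto a half-space gives

$$\langle\phi(\mathbf x)\rangle=\frac{f(\eta(\mathbf x))}{(1-|\mathbf x|^2)^{x_\phi}},\qquad\cot\eta(\mathbf x)=\frac{(1+|\mathbf x|^2)\cos\eta-2\,\mathbf x\cdot\hat{\mathbf N}}{(1-|\mathbf x|^2)\sin\eta},$$

where $\hat{\mathbf N}$ is the axis of the cap. The overlaps with the two lowest primaries are thus $f(\eta)$ and $g(\eta)$. The overlap with $\nabla\phi$ is $2f'(\eta)\sin\eta\,\hat{\mathbf N}$, and each component of this state has squared norm $2x_\phi$. Summing these contributions gives Eq. (18).

By the spin flip, $f$ is odd and $g$ is even about $90^\circ$. By FKG, $f$ is nonincreasing. It is also analytic, because Appendix A applies equally to an insertion of $\phi$. Since $f(0)>0$, its only zero is at $90^\circ$. Finally, comparing Eqs. (18) and (C1) gives

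$$f(\eta)\simeq f(0)\left[1-\frac{x_\phi v}{4\pi}\,\eta^3\right],\qquad\eta\to0,$$

which expresses $v$ in terms of the profile at a planar chemical step.
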